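\documentclass[10pt,DIV=10,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\stat}{\mathrm{st}}
\newcommand{\Def}{\mathcal{D}}

\begin{document}
\title{Maximal coherence in the Kuramoto model: partially locked states
  are extremal among all solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Above the critical coupling, Kuramoto's self-consistency equation
  predicts the size $r_K$ of the order parameter $r$ in a large
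  population of oscillators. The prediction is known to be correct near
  the partially locked states. This paper proves that it is a global
  upper bound: for every solution, the integral of $|r|^2-r_K^2$ over
  any time interval is at most an explicit constant. For symmetric
  unimodal frequency densities the value $r_K$ is attained and the bound
  is stable. It also holds for $N$ oscillators, uniformly in time and in
  the initial phases, with a Gaussian correction of order $N^{-1/2}$.
  The proof treats $r$ as the potential of a Dirac operator and solves
  an obstacle problem for the growth of its transfer matrix. A matching
  lower bound is not obtained.
\end{abstract}

\section{Introduction}

In the Kuramoto model \cite{kuramoto}, $N$ oscillators with phases
$\theta_j\in\T=\R/2\pi\mathbb{Z}$ and fixed frequencies $\omega_j\in\R$
interact through their order parameter $r$ according to
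\begin{equation}
  \label{eq:particles}
  \frac{\dd}{\dd t}\theta_j=\omega_j+K\,\Im\big(r\,\ee^{-\ii\theta_j}\big),
  \qquad r=\frac1N\sum_{j=1}^N\ee^{\ii\theta_j},
\end{equation}
where $K>0$ is the coupling constant. For $N\to\infty$ on bounded time
intervals one obtains the mean-field equation \cite{lancellotti}
\begin{equation}
  \label{eq:pde}
  \partial_t f+\partial_\theta\Big(\big[\omega+K\,\Im(r\,\ee^{-\ii\theta})\big]f\Big)=0,
  \qquad r(t)=\int_{\T\times\R}\ee^{\ii\theta}f(t,\dd\theta,\dd\omega).
\end{equation}
By a solution we mean a family of probability measures transported by
the characteristics of \eqref{eq:pde}. Every initial probability measure
gives a unique global solution, and $r$ is continuous. The frequency
marginal is conserved, and we assume that it has a bounded density $g$.

Let $g^*$ be the symmetric decreasing rearrangement of $g$. We call $g$
symmetric unimodal if $g=g^*$. For $K>K_c:=2/(\pi\|g\|_\infty)$,
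Kuramoto's self-consistency equation
\begin{equation}
  \label{eq:self-consistency}
  1=K\int_{-\pi/2}^{\pi/2}g^*(Kr_K\sin\theta)\cos^2\theta\,\dd\theta
\end{equation}
has a unique solution $r_K\in(0,1)$. If $g=g^*$, this is the order
parameter of the partially locked state $f_\stat$. In this stationary
solution the oscillators with $|\omega|\le Kr_K$ rest at
$\arcsin(\omega/(Kr_K))$ and the others drift.

For symmetric unimodal $g$ one expects that $|r(t)|\to r_K$ for every
regular solution outside the stable manifold of the incoherent state
\cite{strogatz,dietert-fernandez}. For the finite system, Strogatz
\cite{strogatz} records Kopell's problem of showing that $|r|$ typically
stays within $O(N^{-1/2})$ of $r_K$ for most of the time. Here the limit
$t\to\infty$ comes first, so that the mean-field approximation cannot be
used.

The local theory is well developed. The incoherent state and its
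bifurcation are treated in \cite{chiba,fgg,dietert-2016}. The spectrum
at $f_\stat$ was analysed by Mirollo and Strogatz
\cite{mirollo-strogatz}. Nonlinear stability of $f_\stat$ was proved by
Dietert, Fernandez and Gérard-Varet \cite{dfg} in analytic regularity and
by Dietert \cite{dietert-sobolev} in Sobolev regularity. Global results
are available for weak coupling \cite{dietert-2016}, for strong coupling
with compactly supported $g$ \cite{hkmp,morales-poyato}, and for special
densities through the Ott--Antonsen reduction \cite{ott-antonsen}; see
\cite{dietert-fernandez,kuehn-landi} for the attraction of the
Ott--Antonsen manifold. We know of no earlier sharp statement that covers
all solutions and all supercritical couplings for a general density.

This work proves such a statement: no solution can sustain more coherence
than Kuramoto predicted. To formulate it, set
\begin{equation}
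  \label{eq:chi}
  \chi=1-\frac K2\int_{-\pi/2}^{\pi/2}g^*(Kr_K\sin\theta)\,\dd\theta .
\end{equation}
This number is positive for $K>K_c$, see Section~\ref{sec:bounds}.

\begin{theorem}
  \label{thm:bound}
  Let $g$ be a bounded probability density and $K>K_c$. Then every
  solution of \eqref{eq:pde} with frequency density $g$ satisfies, for all
  $0\le s<t$,
  \begin{equation*}
    \int_s^t|r(\tau)|^2\,\dd\tau\le r_K^2\,(t-s)+\frac{\log4}{K\chi}.
  \end{equation*}
\end{theorem}

No smallness or regularity of the solution is assumed. The coefficient
$r_K^2$ is attained by $f_\stat$ when $g=g^*$. Hence among all densities
with a given distribution function, and among all their solutions, the
partially locked state of the symmetric unimodal density has the largest
mean coherence. The next result shows that this extremal property is
stable.

\begin{theorem}
  \label{thm:stability}
  Let $g$ be bounded and symmetric unimodal and $K>K_c$. There is a
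  constant $C=C(g,K)$ such that for every solution of \eqref{eq:pde} and
  all $0\le s<t$ there exists $\rho\in C^1([s,t],\C)$ with
  \begin{equation*}
    \int_s^t\Big(|r-\rho|^2+|\dot\rho|^2+(|\rho|-r_K)^2\Big)\dd\tau
    \le C\left(\frac{\log4}{K\chi}+\int_s^t\big(r_K^2-|r|^2\big)\,\dd\tau\right).
  \end{equation*}
\end{theorem}

This turns the local theorem of \cite{dietert-sobolev} into a global
criterion that only involves the mean of $|r|^2$. Let $\hat f_\ell(\xi)$ be
the Fourier transform of $f$ in $(\theta,\omega)$. As in that paper, put
\begin{equation*}
  \|u\|_{p_b}^2=\sum_{\ell\ge1}\frac1\ell\int_0^\infty
  \big(|u_\ell|^2+|\partial_\xi u_\ell|^2\big)(1+\xi)^{2b}\,\dd\xi,
\end{equation*}
and define $\|\hat g\|_{p_b}$ by the same integral without the sum.

\begin{corollary}
  \label{thm:gap}
  Let $g$ be symmetric unimodal with $\|\hat g\|_{p_{b_g}}<\infty$ for some
  $b_g>7$, let $K>K_c$, and let $f_\stat$ be linearly stable in the sense of
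  \cite[Definition~2]{dietert-sobolev}. Then there exists
  $\delta=\delta(g,K)>0$ such that every solution with
  $\|\hat f(0)\|_{p_3}<\infty$ satisfies one of the following:
  \begin{itemize}
  \item $r(t)$ converges to a point of modulus $r_K$ as $t\to\infty$;
  \item $\limsup_{T\to\infty}\frac1T\int_0^T|r|^2\,\dd t\le r_K^2-\delta$.
  \end{itemize}
\end{corollary}

For symmetric unimodal $g$ the linear stability condition holds for all
$K>K_c$, see \cite{dfg} and \cite[Section~2]{dietert-fernandez}.

The proof of Theorem~\ref{thm:bound} does not use phase mixing, so it
applies directly to the finite system.

\begin{theorem}
  \label{thm:finite}
  Let $g$ be bounded and symmetric unimodal, $K>K_c$ and $N\ge2$. Let
  $\omega_1,\dots,\omega_N$ be independent with density $g$, and set
  \begin{equation*}
    X_N=\frac1{K\chi N}\sum_{j=1}^N
    \Big(\sqrt{(K^2r_K^2-\omega_j^2)_+}-Kr_K^2\Big).
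  \end{equation*}
  There is a random variable $E_N\ge0$, depending only on the frequencies,
  with $\mathbb{E}E_N\le C(g,K)\,(\log N/N)^{3/5}$, such that every solution
  of \eqref{eq:particles} satisfies, for all $s<t$,
  \begin{equation*}
    \frac1{t-s}\int_s^t|r(\tau)|^2\,\dd\tau
    \le r_K^2+X_N+E_N+\frac{\log4}{K\chi\,(t-s)} .
  \end{equation*}
\end{theorem}

The summands of $X_N$ are bounded and centred. Thus $\sqrt N X_N$ has a
Gaussian limit, and $E_N$ is of lower order. The term $X_N$ is exactly what
one finds by inserting the empirical frequency distribution into the
self-consistency equation and linearising, as is done in the physics
literature \cite{hcpt}. Theorem~\ref{thm:finite} therefore gives the upper
bound in Kopell's problem in mean square, at the predicted scale and for
all initial phases.

Finally, the method bounds the size of a frequency cluster.

\begin{corollary}
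  \label{thm:cluster}
  In the setting of Theorem~\ref{thm:bound}, suppose that two
  characteristics with frequencies $\omega_1<\omega_2$ have lifted phases
  with $\theta_2(t)-\theta_1(t)=o(t)$. Then $\omega_2-\omega_1\le2Kr_K$. In
  particular, a group of oscillators that are mutually entrained in this
  sense has mass at most $\int_{|\omega|\le Kr_K}g^*$.
\end{corollary}

These results do not prove the full conjecture. They leave open whether
there is a non-stationary solution whose mean coherence is positive but
stays below $r_K^2-\delta$.

The main idea is to regard $r$ as a given function of time. The
characteristics are then Möbius maps \cite{mms,ott-antonsen}, generated by
a Dirac system with potential $Kr/2$ and spectral parameter $\omega$. The
rate at which these maps contract the circle, averaged over the
population, is $K|r|^2$; this is the entropy identity of \cite{bcm}. The
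contraction cannot be too concentrated in $\omega$, because faster
oscillators make more turns. This constraint leads to an obstacle problem
whose solution is a semicircle, and the semicircle is the contraction
profile of $f_\stat$.

The spectral ingredients are classical. They are the nonlinear Plancherel
identity \cite{tao-thiele} and the relation between Lyapunov exponent and
rotation number \cite{thouless,johnson-moser}. Estimates relating the
spectral gaps of a Dirac operator to the $L^2$ norm of its potential appear
in \cite{kargaev-korotyaev}. Identities with remainders of one sign are in
the spirit of the sum rules of Killip and Simon \cite{killip-simon}, and
the rearrangement step is of the type used in
\cite{talenti,ferone-volzone}. We prove what we need of these below.

\section{Overview and setup}

Fix a time interval, which we shift to $[0,T]$, and a continuous function
$q:[0,T]\to\C$. In the application $q=Kr/2$, so that $|q|\le K/2$. The
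characteristics solve
\begin{equation}
  \label{eq:char}
  \dot\theta=\omega+2\,\Im\big(q\,\ee^{-\ii\theta}\big),
\end{equation}
and we write
\begin{equation*}
  M=\int_0^T|q|^2\,\dd t .
\end{equation*}
The function $\ee^{\ii\theta}$ solves the Riccati equation
\begin{equation}
  \label{eq:riccati}
  \dot z=\ii\omega z+q-\conj q\,z^2,
\end{equation}
which is also the equation of $u/v$ for the linear system
\begin{equation}
  \label{eq:dirac}
  \dot u=\ii\omega u+qv,\qquad \dot v=\conj q\,u .
\end{equation}
For $\Im\omega\ge0$ let $(u_0,v_0)$ be the solution of \eqref{eq:dirac} with
initial value $(0,1)$, and define
\begin{equation*}
  \gamma(\omega)=\log|v_0(T,\omega)| .
\end{equation*}
For real $\omega$, let $\kappa(\omega)$ be the average of $\theta(T)-\theta(0)$
over $\theta(0)\in[0,2\pi]$, where $\theta$ is the lifted solution of
\eqref{eq:char}. We denote by $P_y$ the convolution with the Poisson kernel
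$y/(\pi(\omega^2+y^2))$ and put $\Lambda_y=(\mathrm{Id}-P_y)/y$. Integrals
without limits are over $\omega\in\R$.

\begin{lemma}
  \label{thm:transfer}
  The function $\gamma$ is harmonic in the upper half-plane and smooth up
  to the real axis, and $0\le\gamma\le\int_0^T|q|\,\dd t$. Moreover:
  \begin{enumerate}
  \item[(a)] For real $\omega$, every solution of \eqref{eq:char} satisfies
    $\int_0^T\Re(\conj q\,\ee^{\ii\theta})\,\dd t\le\gamma(\omega)+\log2$.
  \item[(b)] $\int\gamma=\pi M$.
  \item[(c)] The function $n=\kappa'$ is continuous, bounded and
    non-negative, $|\kappa(\omega)-\omega T|\le2\int_0^T|q|\,\dd t$, and
    \begin{equation*}
      \Lambda_y\gamma=\frac1{2y}\int_0^y(T-P_\eta n)\,\dd\eta .
    \end{equation*}
    In particular $\Lambda_y\gamma\le T/2$, and $\Lambda_y\gamma\to(T-n)/2$
    boundedly as $y\to0$.
  \end{enumerate}
\end{lemma}

Take $q=Kr/2$ and integrate (a) over the population. As
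$\Re(\conj q\,r)=2|q|^2/K$, we find
\begin{equation}
  \label{eq:balance}
  \frac2K\,M\le\int g\gamma+\log2 .
\end{equation}
This is the only place where the self-consistency of the field enters.
Below $K_c$, the crude estimate $\int g\gamma\le\pi\|g\|_\infty M$ from (b)
already bounds $M$. Above $K_c$ it gives no information. We then have to
maximise $\int g\gamma$ among non-negative functions with the mass given by
(b) and the constraint given by (c).

The candidate is $T$ times the semicircle
\begin{equation*}
  \gamma_\beta(\omega)=\frac12\sqrt{(\beta^2-\omega^2)_+},\qquad
  \int\gamma_\beta=\frac{\pi\beta^2}4,
\end{equation*}
where $\beta>0$ will later be $Kr_K$. Let $S(\omega)=\sqrt{\omega^2-\beta^2}$ be
the branch in the upper half-plane with $S(\omega)\sim\omega$ at infinity. The
bounded harmonic extension of $\gamma_\beta$ is $\frac12\Im(S-\omega)$. Hence
\begin{equation}
  \label{eq:semicircle}
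  \Lambda_y\gamma_\beta(x)=\frac1{2y}\int_0^y\big(1-n_\beta(x+\ii\eta)\big)\,\dd\eta,
  \qquad n_\beta=\Re\frac\omega S .
\end{equation}
Here $0\le n_\beta(x+\ii\eta)\le1+\beta\,|x^2-\beta^2|^{-1/2}$, which justifies
the limits $y\to0$ taken below. On the real axis, $n_\beta=0$ for
$|\omega|<\beta$ and $n_\beta=1/\sigma$ for $|\omega|>\beta$, where
\begin{equation*}
  \sigma(\omega)=\sqrt{1-\beta^2/\omega^2}.
\end{equation*}
So the semicircle saturates the constraint (c) inside $[-\beta,\beta]$ and
vanishes outside. The failure of $\gamma$ to do the same is measured by the
defect
\begin{equation*}
  \Def=\int_{|\omega|<\beta}(\beta^2-\omega^2)^{3/2}\,n\,\dd\omega
  +\int_{|\omega|>\beta}\sigma\,\gamma\,\dd\omega\ \ge0 .
\end{equation*}

\begin{proposition}
  \label{thm:extremal}
  Let $g$ be a bounded probability density, $\beta>0$ and
  $\lambda=\frac1\pi\int_{-\beta}^\beta g^*(\omega)(\beta^2-\omega^2)^{-1/2}\,\dd\omega$.
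  Then
  \begin{equation*}
    \int g\gamma\le T\int g^*\gamma_\beta+\pi\lambda\Big(M-\frac{T\beta^2}4\Big)-c_0\,\Def
  \end{equation*}
  holds with $c_0=0$. If $g=g^*$ and $g$ is not almost everywhere constant on
  $(0,\beta)$, it holds with a constant $c_0=c_0(g,\beta)>0$.
\end{proposition}

Together with \eqref{eq:balance} this gives Theorem~\ref{thm:bound}. For the
other theorems we show that the defect controls the distance from the
extremal case, both in time and in frequency.

\begin{lemma}
  \label{thm:defect-time}
  If $|q|\le K/2$, there exists $Q\in C^1([0,T],\C)$ with
  \begin{equation*}
    \int_0^T\Big(|q-Q|^2+|\dot Q|^2+(2|Q|-\beta)^2\Big)\dd t\le C(\beta,K)\,\Def .
  \end{equation*}
\end{lemma}

\begin{lemma}
  \label{thm:defect-frequency}
  If $|q|\le K/2$, then $\Def\le C(\beta,K)\,T$ and
  \begin{equation*}
    \Big\|\frac\gamma T-\gamma_\beta\Big\|_{H^{1/2}(\R)}
    \le C(\beta,K)\Big(\frac\Def T\Big)^{1/6}.
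  \end{equation*}
\end{lemma}

None of these constants depends on $T$ or $q$. This is why the final
estimates are uniform in time.

\section{Transfer matrix of the characteristics}

\begin{proof}[Proof of Lemma~\ref{thm:transfer}]
  From \eqref{eq:dirac},
  \begin{equation*}
    \frac{\dd}{\dd t}\big(|v_0|^2-|u_0|^2\big)=2\,\Im\omega\,|u_0|^2\ge0 .
  \end{equation*}
  Thus $|v_0|^2\ge1+|u_0|^2$. The quotient $z=u_0/v_0$ solves
  \eqref{eq:riccati} with $z(0)=0$ and satisfies $|z|<1$. Since $u_0$ and
  $v_0$ are entire in $\omega$, the function
  \begin{equation*}
    W(\omega)=\int_0^T\conj q\,z\,\dd t
  \end{equation*}
  is holomorphic near the closed upper half-plane. It satisfies
  $\ee^W=v_0(T)$, so $\gamma=\Re W$ has the stated regularity and bounds. In
  particular $\gamma(x+\ii y)=P_y\gamma(x)$.

  For real $\omega$, the pair $\ee^{\ii\omega t}(\conj{v_0},\conj{u_0})$ is the
  solution of \eqref{eq:dirac} with initial value $(1,0)$. The solution with
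  initial value $(\zeta,1)$ is therefore
  \begin{equation}
    \label{eq:mobius}
    u=u_0+\ee^{\ii\omega t}\,\conj{v_0}\,\zeta,\qquad
    v=v_0+\ee^{\ii\omega t}\,\conj{u_0}\,\zeta,
  \end{equation}
  and $0<|v|\le2|v_0|$ for $|\zeta|\le1$. For $\zeta=\ee^{\ii\theta(0)}$ we have
  $u/v=\ee^{\ii\theta}$ and $\dot v=\conj q\,\ee^{\ii\theta}v$. The integral in
  (a) thus equals $\log|v(T)|\le\gamma(\omega)+\log2$.

  For $\omega=\ii y$, Duhamel's formula gives
  \begin{equation*}
    z(t)=\int_0^t\ee^{-y(t-s)}\big(q-\conj q\,z^2\big)(s)\,\dd s .
  \end{equation*}
  Hence $|z|\le2\|q\|_\infty/y$, and $yz(t)\to q(t)$ boundedly for $t>0$ as
  $y\to\infty$. This shows $y\gamma(\ii y)\to M$. On the other hand, the
  Poisson formula and monotone convergence give
  $y\gamma(\ii y)\to\frac1\pi\int\gamma$. This proves (b).

  By \eqref{eq:mobius}, $u/v$ is holomorphic in $\zeta$ on the closed unit
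  disc. The average of $\ee^{\ii\theta(t)}$ over $\theta(0)$ is thus its value
  $z(t)$ at $\zeta=0$. Integrating \eqref{eq:char} in time and averaging, we
  obtain
  \begin{equation*}
    \kappa(\omega)=\omega T-2\,\Im W(\omega),
  \end{equation*}
  which gives the bound on $\kappa$. By the comparison principle for
  \eqref{eq:char}, $\kappa$ is non-decreasing. The Cauchy--Riemann equations
  show that $n=T+2\,\partial_y\gamma$ on the real axis. Finally,
  \begin{equation*}
    \partial_t\partial_\omega z=\ii z+(\ii\omega-2\conj q\,z)\,\partial_\omega z
  \end{equation*}
  implies $|\partial_\omega z|\le T\exp(2\int_0^T|q|\,\dd t)$ for $\Im\omega\ge0$.
  So $T+2\,\partial_y\gamma$ is bounded and harmonic, and equals $P_yn$ at
  height $y$. Integration in $y$ gives (c).
\end{proof}

\section{Comparison with the semicircle}

We test the constraint (c) against functions supported in
$[-\beta,\beta]$, which we construct from holomorphic functions.

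\begin{lemma}
  \label{thm:duality}
  Let $F$ be holomorphic in the upper half-plane with bounded real part and
  $F(-\conj\omega)=\conj{F(\omega)}$. Assume that $F=\lambda_F+O(|\omega|^{-2})$
  at infinity with $\lambda_F\in\R$, that $F$ extends continuously to $\R$
  apart from finitely many logarithmic singularities, and that $F$ is real
  on $\{\omega\in\R:|\omega|>\beta\}$. Put
  \begin{equation*}
    \phi(\omega)=\int_{|\omega|}^\beta\Im F(x)\,\dd x\quad\text{for }|\omega|\le\beta,
    \qquad\phi(\omega)=0\quad\text{for }|\omega|>\beta .
  \end{equation*}
  Then for every $h\in L^1(\R)$
  \begin{equation}
    \label{eq:duality}
    \int(\Re F-\lambda_F)\,h=\lim_{y\to0}\int\phi\,\Lambda_yh .
  \end{equation}
  In particular,
  \begin{align}
    \label{eq:duality-semicircle}
    \int(\Re F-\lambda_F)\,\gamma_\beta&=\frac12\int\phi,\\
    \label{eq:sum-rule}
    \int(\Re F)\,(\gamma-T\gamma_\beta)
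    &=\pi\lambda_F\Big(M-\frac{T\beta^2}4\Big)-\frac12\int\phi\,n .
  \end{align}
\end{lemma}

\begin{proof}
  The function $U(\omega)=\Im\int_\omega^\infty(F-\lambda_F)$ is bounded and
  harmonic, and it is continuous up to the real axis. As $\Im F$ is odd on
  $\R$ and vanishes outside $[-\beta,\beta]$, the boundary value of $U$ is
  $\phi$. Moreover $\partial_yU=-(\Re F-\lambda_F)$. Hence
  $\Lambda_y\phi\to\Re F-\lambda_F$ boundedly almost everywhere, and
  \eqref{eq:duality} follows from the symmetry of $\Lambda_y$.

  For $h=\gamma_\beta$, formula \eqref{eq:semicircle} and $\phi\,n_\beta=0$ give
  \eqref{eq:duality-semicircle}. For $h=\gamma$, Lemma~\ref{thm:transfer}(c)
  shows that the limit is $\frac12\int\phi\,(T-n)$. Subtracting $T$ times
  \eqref{eq:duality-semicircle} and using Lemma~\ref{thm:transfer}(b) gives
  \eqref{eq:sum-rule}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:extremal}]
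  There is a finite non-negative measure $\mu$ on $(0,\infty)$ such that
  $g^*=\int\mathbf 1_{[-a,a]}\,\mu(\dd a)$ almost everywhere. Then
  \begin{equation*}
    \lambda=\int\lambda_a\,\mu(\dd a)\qquad\text{with}\qquad
    \lambda_a=\frac2\pi\arcsin\big(\min\{a/\beta,1\}\big).
  \end{equation*}
  We prove an estimate for each interval $[-a,a]$ and integrate it against
  $\mu$.

  For $a\ge\beta$ we have $\lambda_a=1$, and $\gamma\ge0$ gives
  \begin{equation}
    \label{eq:large-a}
    \int_{-a}^a(\gamma-T\gamma_\beta)\le\pi\lambda_a\Big(M-\frac{T\beta^2}4\Big).
  \end{equation}

  For $a<\beta$ define
  \begin{equation*}
    F_a(\omega)=\frac2\pi\arctan\left(\frac a{\sqrt{\beta^2-a^2}}\,\frac{S(\omega)}\omega\right).
  \end{equation*}
  In the upper half-plane $S/\omega=\sqrt{1-\beta^2/\omega^2}$ has positive real
  part. So $F_a$ is holomorphic with $0<\Re F_a<1$, and
  $F_a=\lambda_a+O(|\omega|^{-2})$. For $0<\omega<\beta$ the argument of the
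  arctangent is $\ii w$, where
  \begin{equation*}
    w=\frac{a\sqrt{\beta^2-\omega^2}}{\omega\sqrt{\beta^2-a^2}},
  \end{equation*}
  and $w>1$ if and only if $\omega<a$. For real $|\omega|>\beta$ the argument is
  real. The boundary values are therefore
  \begin{align*}
    \Re F_a&=\mathbf 1_{[-a,a]}+s_a,\qquad
    s_a=\frac2\pi\arctan\Big(\frac{a\,\sigma}{\sqrt{\beta^2-a^2}}\Big)
    \mathbf 1_{\{|\omega|>\beta\}},\\
    \Im F_a&=\frac2\pi\operatorname{artanh}\big(\min\{w,1/w\}\big)\ge0
    \qquad\text{on }(0,\beta).
  \end{align*}
  Lemma~\ref{thm:duality} applies, with singularities at $\pm a$. The
  corresponding function $\phi_a$ is even, non-negative, and non-increasing
  on $[0,\infty)$. Since $s_a\gamma_\beta=0$, identity \eqref{eq:sum-rule} reads
  \begin{equation}
    \label{eq:small-a}
    \int_{-a}^a(\gamma-T\gamma_\beta)
    =\pi\lambda_a\Big(M-\frac{T\beta^2}4\Big)-\frac12\int\phi_a\,n-\int s_a\gamma .
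  \end{equation}
  The last two integrals are non-negative. Integrating \eqref{eq:large-a} and
  \eqref{eq:small-a} against $\mu$ proves the claim for $g=g^*$ with $c_0=0$.

  Suppose in addition that $g$ is not constant on $(0,\beta)$. Then
  $\mu([a_1,a_2])>0$ for some $0<a_1\le a_2<\beta$. Uniformly for
  $a\in[a_1,a_2]$ we have $s_a\ge c\,\sigma$ for $|\omega|>\beta$. On
  $[\beta/2,\beta)$ the quantity $w$ is comparable to $\sqrt{\beta^2-\omega^2}$,
  so that $\Im F_a\ge c\sqrt{\beta^2-\omega^2}$ there. By integration,
  $\phi_a\ge c\,(\beta^2-\omega^2)^{3/2}$ on $[-\beta,\beta]$. For these $a$ the
  last two integrals in \eqref{eq:small-a} add up to at least $c\,\Def$, which
  gives $c_0>0$.

  It remains to treat general $g$. Let $\gamma^*$ be the symmetric decreasing
  rearrangement of $\gamma$. Given $R>0$, choose a set $E$ of measure $2R$ with
  $\int_E\gamma=\int_{-R}^R\gamma^*$. The Riesz rearrangement inequality
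  \cite[Theorem~3.7]{lieb-loss} gives
  $\int_EP_y\gamma\le\int_{-R}^RP_y\gamma^*$, and hence
  \begin{equation*}
    \int_{-R}^R\Lambda_y\gamma^*\le\int_E\Lambda_y\gamma\le\frac T2\cdot2R .
  \end{equation*}
  As $\phi_a$ is a positive superposition of indicator functions of centred
  intervals, this implies $\int\phi_a\Lambda_y\gamma^*\le\frac T2\int\phi_a$. By
  \eqref{eq:duality} and \eqref{eq:duality-semicircle},
  \begin{equation*}
    \int(\Re F_a-\lambda_a)\,(\gamma^*-T\gamma_\beta)\le0 .
  \end{equation*}
  Using $s_a\gamma^*\ge0$ and $\int\gamma^*=\pi M$, we find that
  \eqref{eq:large-a} holds for $\gamma^*$ when $a<\beta$. For $a\ge\beta$ it holds
  as before. Integrate against $\mu$ and use the Hardy--Littlewood inequality
  $\int g\gamma\le\int g^*\gamma^*$.
\end{proof}

\section{Control by the defect}

For the estimate in time we apply \eqref{eq:sum-rule} to the Poisson kernel.
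In this case the left-hand side can also be computed from the Riccati
equation.

\begin{proof}[Proof of Lemma~\ref{thm:defect-time}]
  Let $\nu=\sqrt2\,\beta$ and
  \begin{equation*}
    F(\omega)=\frac{\beta+\omega S(\omega)/\nu}{\pi(\omega^2+\beta^2)} .
  \end{equation*}
  Since $S(\ii\beta)=\ii\nu$, the singularity at $\ii\beta$ is removable, and
  Lemma~\ref{thm:duality} applies with $\lambda_F=1/(\pi\nu)$. On the real axis
  \begin{equation*}
    \Re F=\frac\beta{\pi(\omega^2+\beta^2)}+s,\qquad
    s=\frac{\omega^2\,\sigma}{\pi\nu(\omega^2+\beta^2)}\,\mathbf 1_{\{|\omega|>\beta\}},
  \end{equation*}
  and $0\le\Im F\le C\sqrt{\beta^2-\omega^2}$ on $(0,\beta)$. Thus $s\le C\sigma$
  for $|\omega|>\beta$ and $\phi\le C(\beta^2-\omega^2)^{3/2}$ for
  $|\omega|<\beta$. As $P_\beta\gamma_\beta(0)=(\nu-\beta)/2$, identity
  \eqref{eq:sum-rule} gives
  \begin{equation}
    \label{eq:probe}
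    I:=\frac1\nu\Big(M-\frac{T\beta^2}4\Big)+\frac{T(\nu-\beta)}2-\gamma(\ii\beta)
    =\frac12\int\phi\,n+\int s\gamma\le C\Def .
  \end{equation}

  Now let $z=u_0/v_0$ at $\omega=\ii\beta$, and define
  \begin{equation*}
    Q=\frac{\beta z}{1-|z|^2},\qquad Y=\beta\,\frac{1+|z|^2}{1-|z|^2},
    \qquad\text{so that}\qquad Y^2=\beta^2+4|Q|^2 .
  \end{equation*}
  From \eqref{eq:riccati} we compute
  \begin{equation*}
    \dot Q=Y(q-Q),\qquad
    \dot Y=4\,\Re\big(\conj Q\,(q-Q)\big),\qquad
    \frac{\dd}{\dd t}\log(Y+\beta)=2\,\Re(\conj q\,z)-(Y-\beta),
  \end{equation*}
  with $Q(0)=0$ and $Y(0)=\beta$. The second identity is equivalent to
  $4|q|^2=4|q-Q|^2+Y^2-\beta^2+2\dot Y$. Integrating this and the third
  identity, we find
  \begin{align*}
    4M&=\int_0^T\big(4|q-Q|^2+Y^2-\beta^2\big)\,\dd t+2\big(Y(T)-\beta\big),\\
    \gamma(\ii\beta)&=\frac12\int_0^T(Y-\beta)\,\dd t+\frac12\log\frac{Y(T)+\beta}{2\beta} .
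  \end{align*}
  Inserting these into the definition of $I$ and using $\nu^2=2\beta^2$ gives
  \begin{equation*}
    I=\frac1{4\nu}\int_0^T\big(4|q-Q|^2+(Y-\nu)^2\big)\,\dd t
    +\frac{Y(T)-\beta}{2\nu}-\frac12\log\Big(1+\frac{Y(T)-\beta}{2\beta}\Big).
  \end{equation*}
  The sum of the last two terms is non-negative, because $Y\ge\beta$,
  $\log(1+x)\le x$ and $\nu\le2\beta$. By \eqref{eq:probe}, the integral is
  at most $C\Def$.

  The equation for $Q$ shows that $|Q|\le K/2$, so $Y$ is bounded. Hence
  $|\dot Q|\le C|q-Q|$ and
  \begin{equation*}
    \big|2|Q|-\beta\big|=\frac{|Y^2-\nu^2|}{2|Q|+\beta}\le C\,|Y-\nu|,
  \end{equation*}
  which finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:defect-frequency}]
  In this proof we divide $\gamma$, $n$ and $\Def$ by $T$ and keep their
  names. Lemma~\ref{thm:transfer} then gives
  \begin{equation*}
    0\le\gamma\le\frac K2,\qquad\int\gamma\le\frac{\pi K^2}4,\qquad
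    \int_{-\beta}^\beta n\le2\beta+2K .
  \end{equation*}
  In particular $\Def\le C$. Put $h=\gamma-\gamma_\beta$ and
  $J=\int\gamma\,n_\beta+\int\gamma_\beta\,n$.

  We first show $\|h\|_{H^{1/2}}^2\le CJ$. Both $\Lambda_y\gamma$ and
  $\Lambda_y\gamma_\beta$ are at most $1/2$, and $\gamma,\gamma_\beta\ge0$. Hence
  \begin{equation*}
    \int h\,\Lambda_yh\le\int\gamma\Big(\frac12-\Lambda_y\gamma_\beta\Big)
    +\int\gamma_\beta\Big(\frac12-\Lambda_y\gamma\Big)
    \longrightarrow\frac J2\qquad\text{as }y\to0 .
  \end{equation*}
  The left-hand side increases to the squared homogeneous seminorm
  \begin{equation*}
    [h]^2=\frac1{2\pi}\iint\frac{|h(x)-h(x')|^2}{|x-x'|^2}\,\dd x\,\dd x',
  \end{equation*}
  so $[h]^2\le J/2$. For $|\omega|>\beta$ we have $h=\gamma$ and $n_\beta\ge1$,
  which gives $\int_{|\omega|>\beta}h^2\le KJ/2$. Averaging
  $h(x)^2\le2|h(x)-h(x')|^2+2h(x')^2$ over $x'\in(\beta,2\beta)$ then yields
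  $\int_{-\beta}^\beta h^2\le CJ$.

  It remains to show $J\le C\Def^{1/3}$. By Hölder's inequality,
  \begin{equation*}
    \int\gamma_\beta\,n\le\Big(\int\gamma_\beta^3\,n\Big)^{1/3}
    \Big(\int_{-\beta}^\beta n\Big)^{2/3}\le C\Def^{1/3}.
  \end{equation*}
  For $0<\epsilon\le1/2$, split $\{|\omega|>\beta\}$ according to the size of
  $\sigma$ to find
  \begin{equation*}
    \int\gamma\,n_\beta\le\frac1{\epsilon^2}\int_{\sigma\ge\epsilon}\sigma\gamma
    +\frac K2\int_{\sigma<\epsilon}\frac{\dd\omega}\sigma
    \le\frac{\Def}{\epsilon^2}+C\epsilon .
  \end{equation*}
  Optimising in $\epsilon$ and using $\Def\le C$ gives the bound $C\Def^{1/3}$.
\end{proof}

\section{Bounds for the order parameter}
\label{sec:bounds}

From now on $K>K_c$, $\beta=Kr_K$ and $q=Kr/2$. If $g^*$ were constant on
$(0,\beta)$, it would equal $\|g\|_\infty$ there, and
\eqref{eq:self-consistency} would give $K=K_c$. So $g^*$ is not constant on
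$(0,\beta)$. By \eqref{eq:self-consistency} and \eqref{eq:chi},
\begin{equation*}
  \chi=\frac K2\int_{-\pi/2}^{\pi/2}
  \Big(g^*(\beta\sin\theta)-g^*(\beta/\sqrt2)\Big)\cos2\theta\,\dd\theta .
\end{equation*}
The integrand is non-negative and does not vanish almost everywhere, so
$\chi>0$.

The substitution $\omega=\beta\sin\theta$ shows that
$\int g^*\gamma_\beta=\beta^2/(2K)$ and $2/K-\pi\lambda=2\chi/K$. Moreover
$M-T\beta^2/4=\frac{K^2}4\int_0^T(|r|^2-r_K^2)\,\dd t$.
Proposition~\ref{thm:extremal} can therefore be written as
\begin{equation}
  \label{eq:master}
  \frac{K\chi}2\int_0^T\big(|r|^2-r_K^2\big)\,\dd t+c_0\,\Def
  \le\frac2K\,M-\int g\gamma ,
\end{equation}
with $c_0>0$ if $g=g^*$ and $c_0=0$ otherwise. This inequality holds for every
continuous function $r$, whether or not it is an order parameter.

\begin{proof}[Proof of Theorems~\ref{thm:bound} and \ref{thm:stability}]
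  Shift $[s,t]$ to $[0,T]$. By \eqref{eq:balance}, the right-hand side of
  \eqref{eq:master} is at most $\log2$. Dropping $\Def$ gives
  Theorem~\ref{thm:bound}. If $g=g^*$, we also find
  \begin{equation*}
    \Def\le\frac{K\chi}{2c_0}\left(\frac{\log4}{K\chi}
      +\int_0^T\big(r_K^2-|r|^2\big)\,\dd t\right),
  \end{equation*}
  and Lemma~\ref{thm:defect-time} gives Theorem~\ref{thm:stability} with
  $\rho=2Q/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Let $g_N$ be the empirical measure of the frequencies, and shift $[s,t]$ to
  $[0,T]$. Averaging Lemma~\ref{thm:transfer}(a) over the oscillators gives
  $2M/K\le\int\gamma\,\dd g_N+\log2$. By \eqref{eq:master},
  \begin{equation}
    \label{eq:finite-master}
    \frac{K\chi}{2T}\int_0^T\big(|r|^2-r_K^2\big)\,\dd t+c_0\frac\Def T
    \le\frac1T\int\gamma\,\dd(g_N-g)+\frac{\log2}T .
  \end{equation}
  The function $\gamma$ depends on the frequencies and on the solution, so we
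  need a bound on the right-hand side that is uniform in $\gamma$.

  Take $y=N^{-2}$ and $h=\gamma/T-\gamma_\beta$. Lemma~\ref{thm:transfer}(c) gives
  $\gamma\le P_y\gamma+yT/2$ at every point, and hence
  \begin{equation*}
    \frac1T\int\gamma\,\dd(g_N-g)
    \le\frac y2+\frac1T\int\gamma\,(P_yg-g)
    +\int P_y\gamma_\beta\,\dd(g_N-g)+\int h\,P_y(g_N-g).
  \end{equation*}
  We estimate the three integrals in turn.

  The function $\gamma_\beta$ belongs to $H^{1/2}$, so
  $\|\gamma/T\|_{H^{1/2}}\le C$ by Lemma~\ref{thm:defect-frequency}. Since
  $(1-\ee^{-y|\xi|})^2\le y|\xi|$, we have
  $\|P_yg-g\|_{H^{-1/2}}\le C\sqrt y\,\|g\|_{L^2}$. The first integral thus
  contributes at most $C/N$.

  As $\gamma_\beta$ is Hölder continuous with exponent $1/2$, we have
  $\|P_y\gamma_\beta-\gamma_\beta\|_\infty\le C\sqrt y$. The second integral is
  therefore at most
  \begin{equation*}
    \int\gamma_\beta\,\dd(g_N-g)+\frac CN=\frac{K\chi}2X_N+\frac CN .
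  \end{equation*}

  With $\Delta_N=\|P_y(g_N-g)\|_{H^{-1/2}}$, Lemma~\ref{thm:defect-frequency} and
  Young's inequality bound the third integral by
  \begin{equation*}
    C\Big(\frac\Def T\Big)^{1/6}\Delta_N\le c_0\frac\Def T+C\Delta_N^{6/5}.
  \end{equation*}

  The defect now cancels in \eqref{eq:finite-master}, and we obtain the claim
  with $E_N=C(\Delta_N^{6/5}+1/N)$. By independence,
  $\mathbb E|\hat g_N(\xi)-\hat g(\xi)|^2\le1/N$, so that
  \begin{equation*}
    \mathbb E\Delta_N^2\le\frac CN\int_\R\frac{\ee^{-2y|\xi|}}{1+|\xi|}\,\dd\xi
    \le C\,\frac{\log N}N .
  \end{equation*}
  Jensen's inequality gives the bound on $\mathbb EE_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:cluster}]
  Consider the interval $[0,T]$. The lifted flow of \eqref{eq:char} is
  increasing and commutes with the shift by $2\pi$. Hence $\kappa(\omega_j)$
  differs from $\theta_j(T)-\theta_j(0)$ by at most $2\pi$, and
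  $\int_{\omega_1}^{\omega_2}n=o(T)$.

  Let $R=(\omega_2-\omega_1)/2$, and let $\psi$ be the translate of the
  semicircle $\gamma_R$ with support $[\omega_1,\omega_2]$. As
  $\Lambda_y\psi\le1/2$ and $\gamma\ge0$,
  \begin{equation*}
    \frac{\pi M}2\ge\int\gamma\,\Lambda_y\psi=\int\psi\,\Lambda_y\gamma
    \ \xrightarrow{\,y\to0\,}\ \frac12\int\psi\,(T-n)=\frac{\pi R^2T}8-o(T).
  \end{equation*}
  Thus $R^2\le4M/T+o(1)$, and Theorem~\ref{thm:bound} gives $R\le Kr_K$. The
  frequencies of a mutually entrained group therefore lie in an interval of
  length $2Kr_K$, which gives the bound on its mass.
\end{proof}

\section{Convergence from near-maximal coherence}

Restricted to $\ell\ge1$ and $\xi\ge0$, the Fourier transform of a solution
satisfies
\begin{equation*}
  \partial_t\hat f=A(t)\hat f+\frac K2\,\conj r\,G,\qquad
  (A(t)u)_\ell=\ell\,\partial_\xi u_\ell
  +\frac{K\ell}2\big(\conj r\,u_{\ell-1}-r\,u_{\ell+1}\big).
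\end{equation*}
Here the term $u_{\ell-1}$ is omitted for $\ell=1$, and $G_1=\hat g$, $G_\ell=0$
for $\ell\ge2$. Under the assumptions of Corollary~\ref{thm:gap} we use the
following results of \cite{dietert-sobolev}.
\begin{enumerate}
\item[(D1)] (Lemma~4 and the well-posedness result in Section~7.) The norm
  $\|\hat f(t)\|_{p_3}$ is locally bounded in time. For every continuous $r$,
  the equation $\partial_tu=A(t)u$ has unique weak solutions, and for
  $b'\ge b\ge0$ its solution operator satisfies
  \begin{equation*}
    \|\mathcal S_{s\to t}u\|_{p_b}\le(1+t-s)^{b-b'}\|u\|_{p_{b'}} .
  \end{equation*}
\item[(D2)] (Proposition~3.) The norms $\|\hat f_\stat\|_{p_3}$ and
  $\|(\ell\,(\hat f_\stat)_{\ell\pm1})_\ell\|_{p_2}$ are finite, where
  $(\hat f_\stat)_0=\hat g$.
\item[(D3)] (Theorem~1 with $b=2$.) There is $\epsilon_0>0$ such that
  $\|\hat f(t_0)-\hat f_\stat\|_{p_2}\le\epsilon_0$ at some time $t_0$ implies
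  that $r(t)$ converges to a point of modulus $r_K$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{thm:gap}]
  All constants $C$ depend only on $g$ and $K$. We first show that the
  solution is close to $f_\stat$ once its order parameter has been close to
  $r_K$ for long enough. By Duhamel's formula,
  \begin{equation*}
    \hat f(t)=\mathcal S_{0\to t}\hat f(0)+H(t),\qquad
    H(t)=\frac K2\int_0^t\conj{r(s)}\,\mathcal S_{s\to t}G\,\dd s .
  \end{equation*}
  As $b_g>4$, (D1) gives $\|H(t)\|_{p_3}\le C$ for all $t$. With $\eta=r-r_K$,
  the difference $e=\hat f-\hat f_\stat$ solves
  \begin{equation*}
    \partial_te_\ell=(A(t)e)_\ell
    +\frac{K\ell}2\Big(\conj\eta\,(\hat f_\stat)_{\ell-1}-\eta\,(\hat f_\stat)_{\ell+1}\Big).
  \end{equation*}
  Apply Duhamel's formula on $[t-L,t]$, where $1\le L\le t$, and write
  $e(t-L)=\mathcal S_{0\to t-L}\hat f(0)+(H(t-L)-\hat f_\stat)$. Then (D1) and
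  (D2) give
  \begin{equation}
    \label{eq:entry}
    \|e(t)\|_{p_2}\le\frac{\|\hat f(0)\|_{p_3}}{1+t}+\frac C{1+L}
    +C\int_{t-L}^t|r-r_K|\,\dd\tau .
  \end{equation}
  Fix $L$ so large that the second term is at most $\epsilon_0/3$.

  Assume that the second alternative of the corollary fails. Then there are
  arbitrarily large $T$ with $\int_0^T(r_K^2-|r|^2)\,\dd t\le\delta T$. Apply
  Theorem~\ref{thm:stability} on $[0,T]$. Among $\lfloor T/(2L)\rfloor$ disjoint
  intervals of length $L$ in $[T/2,T]$, there is for large $T$ one interval
  $[t-L,t]$ with
  \begin{equation*}
    \int_{t-L}^t\Big(|r-\rho|^2+|\dot\rho|^2+(|\rho|-r_K)^2\Big)\dd\tau\le C\delta L .
  \end{equation*}
  At some point $t_*$ of this interval, $\big||\rho(t_*)|-r_K\big|\le C\sqrt\delta$.
  Throughout the interval, $|\rho-\rho(t_*)|\le CL\sqrt\delta$. After a rotation
  of the solution, which changes none of the norms, we may assume that
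  $\rho(t_*)\ge0$. Then
  \begin{equation*}
    \int_{t-L}^t|r-r_K|\,\dd\tau\le CL^2\sqrt\delta .
  \end{equation*}

  Choose $\delta$, depending only on $g$ and $K$, so that the third term in
  \eqref{eq:entry} is at most $\epsilon_0/3$. Since $t\ge T/2$, the first term is
  at most $\epsilon_0/3$ for large $T$. Hence $\|e(t)\|_{p_2}\le\epsilon_0$, and
  (D3) gives the first alternative.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bcm} D.~Benedetto, E.~Caglioti and U.~Montemagno. On the complete
phase synchronization for the Kuramoto model in the mean-field limit.
\emph{Commun. Math. Sci.} 13 (2015), 1775--1786.

\bibitem{chiba} H.~Chiba. A proof of the Kuramoto conjecture for a
bifurcation structure of the infinite-dimensional Kuramoto model.
\emph{Ergodic Theory Dynam. Systems} 35 (2015), 762--834.

\bibitem{dietert-2016} H.~Dietert. Stability and bifurcation for the Kuramoto
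model. \emph{J. Math. Pures Appl.} 105 (2016), 451--489.

\bibitem{dietert-sobolev} H.~Dietert. Stability of partially locked states in
the Kuramoto model through Landau damping with Sobolev regularity. arXiv
preprint, 2017.

\bibitem{dietert-fernandez} H.~Dietert and B.~Fernandez. The mathematics of
asymptotic stability in the Kuramoto model. \emph{Proc. R. Soc. A} 474 (2018),
20180467. arXiv:1801.01309.

\bibitem{dfg} H.~Dietert, B.~Fernandez and D.~Gérard-Varet. Landau damping to
partially locked states in the Kuramoto model. \emph{Comm. Pure Appl. Math.}
71 (2018), 953--993.

\bibitem{fgg} B.~Fernandez, D.~Gérard-Varet and G.~Giacomin. Landau damping in
the Kuramoto model. \emph{Ann. Henri Poincaré} 17 (2016), 1793--1823.

\bibitem{ferone-volzone} V.~Ferone and B.~Volzone. Symmetrization for
fractional elliptic problems: a direct approach. \emph{Arch. Ration. Mech.
Anal.} 239 (2021), 1733--1770.

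\bibitem{hkmp} S.-Y.~Ha, Y.-H.~Kim, J.~Morales and J.~Park. Emergence of phase
concentration for the Kuramoto--Sakaguchi equation. \emph{Physica D} 401
(2020), 132154.

\bibitem{hcpt} H.~Hong, H.~Chaté, H.~Park and L.-H.~Tang. Entrainment
transition in populations of random frequency oscillators. \emph{Phys. Rev.
Lett.} 99 (2007), 184101.

\bibitem{johnson-moser} R.~Johnson and J.~Moser. The rotation number for almost
periodic potentials. \emph{Comm. Math. Phys.} 84 (1982), 403--438.

\bibitem{kargaev-korotyaev} P.~Kargaev and E.~Korotyaev. Effective masses and
conformal mappings. \emph{Comm. Math. Phys.} 169 (1995), 597--625.

\bibitem{killip-simon} R.~Killip and B.~Simon. Sum rules for Jacobi matrices
and their applications to spectral theory. \emph{Ann. of Math.} 158 (2003),
253--321.

\bibitem{kuehn-landi} C.~Kuehn and G.~Landi. Unstable manifolds for the
Kuramoto model: convergence to the Ott--Antonsen manifold. arXiv:2608.24453,
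2026.

\bibitem{kuramoto} Y.~Kuramoto. \emph{Chemical Oscillations, Waves, and
Turbulence}. Springer, 1984.

\bibitem{lancellotti} C.~Lancellotti. On the Vlasov limit for systems of
nonlinearly coupled oscillators without noise. \emph{Transport Theory Statist.
Phys.} 34 (2005), 523--535.

\bibitem{lieb-loss} E.~H.~Lieb and M.~Loss. \emph{Analysis}. 2nd ed., American
Mathematical Society, 2001.

\bibitem{mms} S.~A.~Marvel, R.~E.~Mirollo and S.~H.~Strogatz. Identical phase
oscillators with global sinusoidal coupling evolve by Möbius group action.
\emph{Chaos} 19 (2009), 043104.

\bibitem{mirollo-strogatz} R.~Mirollo and S.~H.~Strogatz. The spectrum of the
partially locked state for the Kuramoto model. \emph{J. Nonlinear Sci.} 17
(2007), 309--347.

\bibitem{morales-poyato} J.~Morales and D.~Poyato. On the trend to global
equilibrium for Kuramoto oscillators. \emph{Ann. Inst. H. Poincaré C} 40
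(2023), 631--716.

\bibitem{ott-antonsen} E.~Ott and T.~M.~Antonsen. Low dimensional behavior of
large systems of globally coupled oscillators. \emph{Chaos} 18 (2008), 037113.

\bibitem{strogatz} S.~H.~Strogatz. From Kuramoto to Crawford: exploring the
onset of synchronization in populations of coupled oscillators. \emph{Physica
D} 143 (2000), 1--20.

\bibitem{talenti} G.~Talenti. Elliptic equations and rearrangements.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.

\bibitem{tao-thiele} T.~Tao and C.~Thiele. Nonlinear Fourier analysis.
arXiv:1201.5129.

\bibitem{thouless} D.~J.~Thouless. A relation between the density of states and
range of localization for one dimensional random systems. \emph{J. Phys. C} 5
(1972), 77--81.

\end{thebibliography}
\end{document}
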